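# Large homotopy stable classes from a single surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Crowley, Powell and Sixt proved that in each dimension $4k\ge 8$ there are arbitrarily large families of simply connected, stably parallelisable manifolds with hyperbolic intersection form that are stably diffeomorphic but pairwise not homotopy equivalent. We give a short proof that uses no middle-dimensional surgery and no classification of forms. Our manifolds arise from a fixed manifold by one surgery each, on different generators of a finite cyclic subgroup of $\pi_{2k-1}$. Doing two of these surgeries at once gives the stable diffeomorphism. A cup power with finite coefficients distinguishes the homotopy types.

## 1. Introduction

All manifolds are smooth. Two closed connected $2q$-manifolds are *stably diffeomorphic* if they become diffeomorphic after connected sum with the same number of copies of $S^q\times S^q$. We give a new proof of the main theorem of [CCPS].

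**Theorem A** (Conway–Crowley–Powell–Sixt [CCPS, Theorem 1.1]). *Fix $n\ge1$ and $k\ge2$. There are infinitely many stable diffeomorphism classes of closed simply connected $4k$-manifolds, each of which contains $n$ pairwise homotopy inequivalent manifolds that are stably parallelisable and have hyperbolic intersection form.*

### Previous work

Examples distinguished by definite intersection forms follow from Wall's classification of highly connected manifolds, as Kreck and Schafer observed [KS]. Examples with nontrivial fundamental group are given in [KS, CCPS2, HaN, HoN].

The simplest proof of Theorem A that I know of is the original one. It has the following steps.

1. Map a connected sum of copies of $(S^2)^{2k}$ to $\mathbb{CP}^\infty$, and make the map $2k$-connected by framed surgery.
2. Stabilise, and construct a hyperbolic plane in the intersection form that contains a given class in a prescribed position.
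3. Show that its orthogonal complement consists of spherical classes and, by the classification of even unimodular forms, is stably hyperbolic.
4. Remove the complement by middle-dimensional surgery, which rests on the Whitney trick.
5. Rule out orientation-reversing equivalences and compare cohomology rings.

Nagy [N, Theorem 1.5] later found the exact number of diffeomorphism types in these stable classes by developing a new surgery obstruction theory.

### What is new

We deduce Theorem A from a different family of examples.

**Theorem B.** *Let $k\ge2$ and $N\ge2$. There are closed, simply connected, stably parallelisable $4k$-manifolds $M_a$, indexed by the integers $0<a<N$ prime to $N$, with the following properties.*

1. *$H_2(M_a)\cong\mathbb Z/N$, and $H^{2k}(M_a)\cong\mathbb Z^2$ with intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.*
2. *$M_a\#(S^{2k}\times S^{2k})\cong M_b\#(S^{2k}\times S^{2k})$ for all $a,b$.*
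3. *If $M_a$ and $M_b$ are homotopy equivalent, then $b\equiv\pm t^ka \pmod N$ for some $t\in(\mathbb Z/N)^\times$.*

The manifold $M_a$ is the boundary of a thickening of an explicit complex $K_a$ with one cell in each dimension $0,2,3,\dots,2k$. For $k=2$ this complex is
$$K_a=(S^2\cup_N e^3)\cup_{a\eta}e^4,$$
where $\eta$ is the Hopf map.

Steps 2–4 above have no counterpart in our proof, and orientations need no separate treatment. Every sphere that we embed has dimension below the middle, so general position suffices. We use neither the $h$-cobordism theorem nor Kreck's stable classification. The two classical lemmas on handles that we need are proved in Section 2.

The new examples have the rational homology of $S^{2k}\times S^{2k}$, whereas those in [CCPS] have torsion-free homology that is nonzero in every even degree up to $4k$. We do not treat the separate results of [CCPS] on highly connected manifolds and on spin$^c$ structures.

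### Sources of the ideas

Attaching a cell along different generators of a finite cyclic group is the device behind the examples of Freyd and Hilton of non-cancellation for wedges; see [Hi]. Boundaries of thickenings [Wa] were used to produce stably diffeomorphic manifolds with finite fundamental group in [KS, HaN], where the invariant also lies in a quotient of $(\mathbb Z/N)^\times$. Bokor et al. [B] thickened simply connected complexes to show that $S^5\times S^{m-5}$ cannot be cancelled from connected sums for $m\ge17$. The idea of locating the $k$th power of a degree two class in a hyperbolic plane is taken from [CCPS].

### Conventions and standard facts

Throughout, $q=2k\ge4$. Coefficients are integral unless shown, and a bar denotes reduction modulo $N$. Besides basic algebraic topology and the basic properties of handles and tubular neighbourhoods [Ko], we use three facts.

* **(F1)** General position [Wh]. A map from a closed $p$-manifold to a closed $m$-manifold is homotopic to an embedding if $m\ge2p+1$. Homotopic embeddings are ambient isotopic if $m\ge2p+2$.
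* **(F2)** The space of linearly independent $i$-tuples in $\mathbb R^m$ is $(m-i-1)$-connected. Consequently a stably trivial vector bundle of rank greater than $q$ over $S^q$ is trivial.
* **(F3)** A closed stably parallelisable $4k$-manifold has even intersection form, by Wu's formula [MS, §11].

## 2. Two classical lemmas on handles

Call a $(2q+1)$-manifold $V$ *admissible* if it is parallelisable and is obtained from $D^{2q+1}$ by attaching finitely many handles with indices in $\{2,\dots,q\}$. Such a $V$ is simply connected. Turned upside down, it is obtained from a collar on $\partial V$ by attaching handles of index at least $q+1$. Hence

$$\partial V\hookrightarrow V\ \text{ induces isomorphisms on homotopy, homology and cohomology in degrees}<q. \tag{$*$}$$

In particular $\partial V$ is connected and simply connected. It is also stably parallelisable, because $T(\partial V)\oplus\mathbb R\cong TV|_{\partial V}$.

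The following lemmas are standard; compare [Mi, Wa].

**Lemma 1.** *Let $V$ be admissible and let $2\le i\le q$. Given finitely many elements of $\pi_{i-1}(V)$, one can attach disjoint $i$-handles to $V$ along spheres representing them so that the result is admissible.*

*Proof.* By $(*)$ and (F1), the elements are represented by disjoint embedded spheres in $\partial V$. We must choose their normal framings. Fix a trivialisation of $TV$, with the metric it defines, and let $S=\partial D^i$ be one of the spheres.

Identify $TD^i|_S=TS\oplus\mathbb R$ with the subbundle of $TV|_S$ spanned by $TS$ and the inward normal of $\partial V$. The coordinate frame of $D^i$ then defines a map from $S$ to the space of independent $i$-tuples in $\mathbb R^{2q+1}$. Since $i-1\le 2q-i$, this map extends over $D^i$ by (F2).

The orthogonal complements of the extended tuples form a bundle over $D^i$, whose restriction to $S$ is the normal bundle of $S$ in $\partial V$. Trivialise this bundle over $D^i$, and attach the handle using the resulting framing of $S$. By construction, the trivialisation of $TV$ extends over the core of the handle.

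The new manifold deformation retracts to the union of $V$ and the cores, so it is parallelisable. ∎

**Lemma 2.** *Let $V$ be admissible, and let $V'$ be obtained from $V$ by attaching a $q$-handle along a sphere that is null-homotopic in $V$. If $V'$ is parallelisable, then $\partial V'\cong\partial V\#(S^q\times S^q)$.*

*Proof.* By $(*)$ the attaching sphere is null-homotopic in $\partial V$. Since $2q=2(q-1)+2$, by (F1) we may assume that it is a standard $S^{q-1}$ inside a small disc in $\partial V$.

By uniqueness of tubular neighbourhoods, $V'$ is then a boundary connected sum $V\natural E$, where $E$ consists of two copies of $D^q\times D^{q+1}$ glued along $S^{q-1}\times D^{q+1}$ by a fibrewise orthogonal map. Thus $E$ is the disc bundle of a rank $q+1$ vector bundle $\xi$ over $S^q$.

Since $V'$ is parallelisable, $TE|_{S^q}=TS^q\oplus\xi$ is trivial. So $\xi$ is stably trivial, and hence trivial by (F2). Therefore $\partial E\cong S^q\times S^q$. ∎

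## 3. The complexes

Let $P=\mathbb{CP}^{k-1}$ and let $h\colon S^{q-1}\to P$ be the Hopf map, so that $P\cup_he^q=\mathbb{CP}^k$. Define
$$\varphi\colon P\to P,\qquad [z_1:\dots:z_k]\longmapsto[z_1^N:\dots:z_k^N].$$
Let $L\supset P$ be the reduced mapping cone of $\varphi$, and let $\alpha\in\pi_{q-1}(L)$ be the class of $h$. For an integer $a$, write $ah\colon S^{q-1}\to P$ for a degree $a$ self-map of $S^{q-1}$ followed by $h$. Put
$$K_a=L\cup_{ah}e^q .$$

The map $\varphi$ preserves each skeleton $\mathbb{CP}^j$ and has degree $N^j$ on it. So $L$ has one cell in each dimension $0,2,3,\dots,q-1$. The even-dimensional cells of $K_a$ form the subcomplex $P_a=P\cup_{ah}e^q$, and the only nonzero cellular boundaries in $K_a$ are
$$\partial e^{2j+1}=N^je^{2j}\qquad(1\le j\le k-1).$$
In particular,
$$H_2(K_a)\cong H^2(K_a;\mathbb Z/N)\cong\mathbb Z/N,\qquad H_q(K_a)\cong H^q(K_a)\cong\mathbb Z .$$

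**Lemma 3.**

*(i) $N^k\alpha=0$.*

*(ii) There are generators $u_a\in H^2(K_a;\mathbb Z/N)$ and $x_a\in H^q(K_a)$ with $u_a^k=a\,\bar x_a$.*

*Proof.* (i) The map $(z_1,\dots,z_k)\mapsto(z_1^N,\dots,z_k^N)$ of $\mathbb C^k\setminus\{0\}\simeq S^{q-1}$ has degree $N^k$ and covers $\varphi$. Hence $N^k[h]=\varphi_*[h]$ in $\pi_{q-1}(P)$, and this class dies in the mapping cone of $\varphi$.

(ii) The identity of $P$ extends to a map $P_a\to\mathbb{CP}^k$ of degree $a$ on the top cell. The $k$th power of a generator of $H^2(\mathbb{CP}^k)$ generates $H^q(\mathbb{CP}^k)$. Pulling back, the $k$th power of a generator of $H^2(P_a)$ is $a$ times the class dual to the suitably oriented top cell. Let $x_a\in H^q(K_a)$ be dual to the same cell.

All cellular boundaries of $K_a$ vanish modulo $N$. So the restriction $H^*(K_a;\mathbb Z/N)\to H^*(P_a;\mathbb Z/N)$ is an isomorphism in even degrees, and the relation holds modulo $N$ in $K_a$. ∎

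## 4. Proof of Theorem B

**Construction.** Start from $D^{2q+1}$ and apply Lemma 1 once for each positive-dimensional cell of $L$, in order of dimension. This gives an admissible manifold $V$ with a homotopy equivalence $L\simeq V$. We use it to regard $\alpha$ as an element of $\pi_{q-1}(V)$.

Apply Lemma 1 again to attach disjoint $q$-handles $\mathcal H_a$ to $V$ along the classes $a\alpha$, one for each $0<a<N$ prime to $N$. The union of $V$ with any set of these handles is admissible. Put
$$V_a=V\cup\mathcal H_a\simeq K_a,\qquad M_a=\partial V_a .$$
As noted in Section 2, the closed $4k$-manifold $M_a$ is simply connected and stably parallelisable. We keep the names $u_a,x_a$ for the restrictions of these classes to $M_a$.

**Proof of (1).** By $(*)$ we have $H_2(M_a)\cong\mathbb Z/N$, and $u_a$ generates $H^2(M_a;\mathbb Z/N)\cong\mathbb Z/N$.

Lefschetz duality gives $H^j(V_a,M_a)\cong H_{2q+1-j}(K_a)$. Since $K_a$ has dimension $q$, the cohomology sequence of the pair $(V_a,M_a)$ becomes
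$$0\to H^q(K_a)\to H^q(M_a)\to H_q(K_a)\to0 .$$
Both outer groups are infinite cyclic. So $H^q(M_a)\cong\mathbb Z^2$, and $x_a$ extends to a basis $x_a,y_a$.

We have $x_a^2=0$, because $H^{2q}(V_a)=0$. The intersection form is unimodular, so after changing the sign of $y_a$ if necessary, $x_a\cdot y_a=1$. The form is even by (F3), so we may replace $y_a$ by $y_a-\tfrac12(y_a\cdot y_a)x_a$. This makes $y_a\cdot y_a=0$, as required.

**Proof of (2).** Let $a\ne b$. The image of $\alpha$ in $\pi_{q-1}(V_a)$ is annihilated by $a$, because of the handle $\mathcal H_a$. It is also annihilated by $N^k$, by Lemma 3(i). These integers are coprime, so the image is zero.

Hence the attaching sphere of $\mathcal H_b$ is null-homotopic in $V_a$. By symmetry, the attaching sphere of $\mathcal H_a$ is null-homotopic in $V_b$. Applying Lemma 2 twice gives
$$M_a\#(S^q\times S^q)\;\cong\;\partial(V\cup\mathcal H_a\cup\mathcal H_b)\;\cong\;M_b\#(S^q\times S^q).$$

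**Proof of (3).** Let $f\colon M_a\to M_b$ be a homotopy equivalence, of either degree. Then $f^*u_b=t\,u_a$ for some $t\in(\mathbb Z/N)^\times$. Write $f^*x_b=c\,x_a+d\,y_a$. This class is primitive and has square zero. So $\gcd(c,d)=1$ and $2cd=0$, which means that $(c,d)$ is $(\pm1,0)$ or $(0,\pm1)$.

Apply $f^*$ to the relation $u_b^k=b\,\bar x_b$, and use $u_a^k=a\,\bar x_a$. This gives
$$t^ka\,\bar x_a=bc\,\bar x_a+bd\,\bar y_a .$$
The reduction map $H^q(M_a)\otimes\mathbb Z/N\to H^q(M_a;\mathbb Z/N)$ is injective, so $t^ka\equiv bc \pmod N$. The left side is a unit, so $c\ne0$. Therefore $c=\pm1$ and $b\equiv\pm t^ka\pmod N$. ∎

## 5. Proof of Theorem A

Call a prime $p$ *good* if the $k$th power map on $(\mathbb Z/p)^\times$ is not injective, or equivalently not surjective.

There are infinitely many good primes, by Euclid's argument. Given finitely many, let $m$ be $k$ times their product, and let $p$ be a prime factor of $1+m+\dots+m^{k-1}$. Then $p\nmid m$ and $m^k\equiv1\pmod p$. If $m\equiv1\pmod p$, then $p$ would divide $k$ and hence $m$. So $m\not\equiv1\pmod p$, and $p$ is a new good prime.

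Let $N$ be a product of $r$ distinct good primes, where $2^{r-1}\ge n$. By the Chinese remainder theorem, the $k$th powers have index at least $2^r$ in $(\mathbb Z/N)^\times$. The subgroup of elements $\pm t^k$ therefore has index at least $n$. Choose $a_1,\dots,a_n$ in distinct cosets of this subgroup.

By Theorem B, the manifolds $M_{a_1},\dots,M_{a_n}$ are stably diffeomorphic and pairwise not homotopy equivalent. They are closed, simply connected and stably parallelisable, and they have hyperbolic intersection form.

Finally, connected sum with $S^{2k}\times S^{2k}$ does not change $H_2\cong\mathbb Z/N$, since $k\ge2$. So the infinitely many choices of $N$ give infinitely many stable diffeomorphism classes. ∎

**Remark.** By $(*)$, the groups $H_j(M_a)\cong H_j(K_a)$ are finite for $0<j<2k$. By Poincaré duality, $M_a$ therefore has the rational homology of $S^{2k}\times S^{2k}$, as claimed in the introduction.

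**Example.** Take $k=2$ and $N=5$. The units of the form $\pm t^2$ are $\pm1$. So the $8$-manifolds $M_1$ and $M_2$ are not homotopy equivalent, but they become diffeomorphic after connected sum with one copy of $S^4\times S^4$. Each is the boundary of a $9$-disc with just three handles attached, of indices $2$, $3$ and $4$.
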